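# Local Properties of a Variety are not Computable

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove a Rice theorem for finite algebras. Fix a set $\tau$ of tame congruence types, and consider the subdirectly irreducible algebras in $V(\mathbf A)$ that are larger than the continuum, or are finite with monolith of type in $\tau$. All nontrivial local properties of this class are undecidable precisely when $\mathbf 1\notin\tau$ and $\{\mathbf 3,\mathbf 4,\mathbf 5\}\not\subseteq\tau$. The proof hides an arbitrary finitely generated variety inside another one.

## 1 Introduction

Wood [16] showed that no algorithm decides whether type **4** occurs in the variety generated by a finite algebra, and McKenzie and Wood [8] did the same for each of **2**, **3**, **4** and **5**. Other undecidable properties include a finite residual bound [5], a finite basis [6], residual smallness [7] (see also the work of Latting cited there), a model companion [15], and finite degree [10]. Each of these proofs is fitted to its property. A general undecidability theorem is known for varieties given by equations [9], but we know of none for varieties given by a finite algebra. We prove one here.

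All algebras are nonempty and have finite signature, and SI means subdirectly irreducible. Tame congruence theory is used as in [1]. In particular, $\mathbf D|_N$ is the algebra induced on $N$ by the polynomials of $\mathbf D$.

**Definition 1.1** An algebra $\mathbf D$ is a *host* of $\mathbf M$ if it has a congruence $\nu$, an idempotent unary polynomial $e$, and a $\nu$-class whose intersection $N$ with $e(D)$ satisfies the following.

1. $\mathbf D|_N$ is polynomially equivalent to a copy of $\mathbf M$.
2. $\nu$ has finite index and is comparable with every congruence of $\mathbf D$.
3. Restriction to $N$ is an isomorphism from the interval $[0,\nu]$ onto $\mathrm{Con}\,\mathbf D|_N$.
4. If $\mathbf M$ is infinite, then $|D|=|M|$. If $\mathbf M$ is finite, then so is $\mathbf D$, and the isomorphism in (3) preserves types.

Thus $\mathbf M$ is an E-trace of $\mathbf D$, in the sense of [1], that accounts for the whole bottom of its congruence lattice. Polynomially equivalent algebras host each other. A host of an SI is SI, and in the finite case the two monoliths have the same type.

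**Theorem 1.1** *From a finite algebra $\mathbf B$, a type $j\in\{\mathbf 3,\mathbf 4,\mathbf 5\}$ and a context-free grammar $\mathcal G$, one can compute a finite algebra $\mathbf A=\mathbf A_j(\mathbf B,\mathcal G)$ with these properties.*

1. *If $\mathcal G$ fails to generate some nonempty word, then every member of $V(\mathbf B)$ has a host in $V(\mathbf A)$.*
2. *Otherwise, $\mathrm{typ}\{V(\mathbf A)\}\subseteq\{\mathbf 1,j\}$ and no SI in $V(\mathbf A)$ is larger than the continuum.*

For a set $\tau$ of types, let $\mathcal S_\tau(\mathbf A)$ be the class of SIs in $V(\mathbf A)$ that are larger than the continuum, or are finite with monolith of type in $\tau$. Write $\mathbf A\sim_\tau\mathbf A'$ if every member of either class $\mathcal S_\tau(\mathbf A)$, $\mathcal S_\tau(\mathbf A')$ has a host in the other. A property of finite algebras is *$\tau$-local* if it never distinguishes two algebras related by $\sim_\tau$. It is *nontrivial* if some finite algebra has it and some finite algebra lacks it.

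**Theorem 1.2** *The following are equivalent.*

1. *Every nontrivial $\tau$-local property of finite algebras is undecidable.*
2. *$\mathbf 1\notin\tau$ and $\{\mathbf 3,\mathbf 4,\mathbf 5\}\not\subseteq\tau$.*

Residual smallness is $\emptyset$-local, and the occurrence of type $i$ is $\{i\}$-local. So the undecidability results of [7], [8] and [16] for these properties are special cases. Further instances are given in Section 6.

Several devices come from McKenzie [5] and Wood [16]: the marks $1,H,2$ with their relation $\prec$, the collapsing of tuples that contain a zero, the use of a least power representing an SI, and the transport of a small structure along a path. The passage from Theorem 1.1 to Theorem 1.2 follows Kari's proof of Rice's theorem for cellular automata [4].

## 2 What are Grammars?

A grammar $\mathcal G$, always taken in Chomsky normal form, has a finite alphabet $\Sigma$, a finite set $\Xi$ of nonterminals with a start symbol $\xi_0$, and rules of the forms $\xi\Rightarrow\sigma$ and $\xi\Rightarrow\eta\zeta$. Here $\sigma\in\Sigma$ and $\xi,\eta,\zeta\in\Xi$. Words are nonempty.

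Let $\Xi(w)$ be the set of nonterminals from which the word $w$ can be derived. For $X,Y\subseteq\Xi$, let $XY$ be the set of all $\xi$ having a rule $\xi\Rightarrow\eta\zeta$ with $\eta\in X$ and $\zeta\in Y$. For words of length at least two we have the Cocke–Younger–Kasami recursion
$$\Xi(w)=\bigcup_{w=uv}\Xi(u)\,\Xi(v). \tag{1}$$
Its shape depends only on the length of $w$, so one term will be able to parse different words at different coordinates.

We say that $\mathcal G$ *misses* $w$ if $\xi_0\notin\Xi(w)$. It is undecidable whether a given grammar misses some word; see [2, Chapter 8].

## 3 The Algebra $\mathbf A_j(\mathbf B,\mathcal G)$

We may assume that all basic operations of $\mathbf B$ have the same arity $r\ge2$, and that the first projection is among them. Arranging this replaces each member of $V(\mathbf B)$ by a polynomially equivalent algebra.

### 3.1 The Universe

The universe $A$ is the disjoint union of $\{0\}$ and three sets $\Gamma,\Delta,Q$.

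The set of *nodes* is $\Gamma=\Sigma\times\{2,H,1\}$. Each node has a letter and a *mark*. The relation $\prec$ on marks consists of
$$2\prec2,\qquad 2\prec H,\qquad H\prec1,\qquad 1\prec1.$$
For nodes $p,q$, write $p\to q$ if their marks are related by $\prec$. A node is *initial* if its mark is $2$ or $H$, and *final* if its mark is $H$ or $1$.

A *payload* is an element of $\Pi=(B\cup\{0\})^r$, where $0\notin B$. The set of *data* is $\Delta=\Gamma\times(\Pi-\{\bar0\})$, and we agree that $(q,\bar0)$ means $0$. For $x,q\in A$, put $x[q]=y$ if $x=(q,y)\in\Delta$, and $x[q]=\bar0$ otherwise.

The set $Q$ consists of the elements of $B$, a symbol $\top$, and the *items* $(X,p,q)$ with $X\subseteq\Xi$ and $p,q\in\Gamma$.

### 3.2 The Data Operations

We use the following maps on payloads.

- For $\kappa:\{1,\dots,r\}\to\{1,\dots,r\}$, the $k$-th entry of $m_\kappa(y_1,\dots,y_r)$ is the $\kappa(k)$-th entry of $y_k$.
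- $\delta_k(y)$ has all its entries equal to the $k$-th entry of $y$. This is $m_\kappa(y,\dots,y)$ for the constant $\kappa=k$.
- For a basic operation $f$ of $\mathbf B$, let $f^*(y)=(f(y),\dots,f(y))$ if no entry of $y$ is $0$, and $f^*(y)=\bar0$ otherwise. The set $\mathcal F$ consists of these maps and the identity.

In the table below, the arguments after the semicolon are the *controls*, and $q$ is the *target*. The *guard* consists of the stated condition together with the requirement that each of $p,p',q$ that appears be a node. When the guard fails, the value is $0$.

| operation | value | condition |
|---|---|---|
| $\mathrm{keep}(x;q)$ | $(q,x[q])$ | none |
| $\mathrm{move}^+(x;p,q)$ | $(q,x[p])$ | $p\to q$ |
| $\mathrm{move}^-(x;p,q)$ | $(q,x[p])$ | $q\to p$ |
| $\mathrm{pick}^+(x,y;q,p,p')$ | $(q,x[q])$ if $p=p'$, else $(q,y[q])$ | $q\to p$, $q\to p'$ |
| $\mathrm{pick}^-(x,y;q,p,p')$ | $(q,x[q])$ if $p=p'$, else $(q,y[q])$ | $p\to q$, $p'\to q$ |
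| $\mathrm{mix}_\kappa(x_1,\dots,x_r;q)$ | $(q,m_\kappa(x_1[q],\dots,x_r[q]))$ | $q$ is initial |
| $\mathrm{run}_g(x;q)$, for $g\in\mathcal F$ | $(q,g(x[q]))$ | $q$ is final |
| $\mathrm{put}(z_1,\dots,z_r;t,q)$ | $(q,(z_1',\dots,z_r'))$ | $t=\top$ |

In the last line, $z'=z$ if $z\in B$, and $z'=0$ otherwise.

Arguments can be packed together only at an initial node, and operations of $\mathbf B$ can be applied only at a final node. To recover $\mathbf B$ one needs a path between the two.

### 3.3 The Parsing Operations

The remaining operations take values in $Q\cup\{0\}$, and we call them *$Q$-operations*. Each has value $0$ in all cases not listed.

- $\mathrm{leaf}(p)=(\Xi(\sigma),p,p)$ if $p$ is a node with letter $\sigma$.
- $\mathrm{prod}((X,p,q),(X',p',q'))=(XX',p,q')$ if $q\to p'$.
- $\mathrm{sum}((X,p,q),(X',p,q))=(X\cup X',p,q)$.
- $\mathrm{acc}((X,p,q))=\top$ if $\xi_0\in X$, $p$ is initial and $q$ is final.
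- $\mathrm{fork}^+(q,p,p')=\top$ if $q\to p$, $q\to p'$ and $p\ne p'$. The operation $\mathrm{fork}^-$ is the same with the arrows reversed.
- $\mathrm{get}_k(x,q)$ is the $k$-th entry of $x[q]$.
- $x\wedge y=x$ if $x=y\in Q$.

### 3.4 The Operations that Depend on $j$

Each $x\in A$ has *components* $x^0,\dots,x^r$. We put $x^0=x$ if $x\in\Gamma\cup Q$. For $k\ge1$, we put $x^k=(q,b)$ if $x=(q,y)\in\Delta$ and the $k$-th entry of $y$ is $b\neq0$. All other components are $0$. An element is determined by its components, and replacing some of them by $0$ gives another element. Write $x'\le x$ when $x'$ arises from $x$ in this way.

The last $Q$-operations are these.

- If $j=\mathbf 5$, we include an operation $\mathrm{sel}_{k,c}$ for each $k$ and each possible nonzero $k$-th component $c$. The value $\mathrm{sel}_{k,c}(u,a,x,y)$ is $a\wedge x$ if $u^k=c$, and is $a\wedge y$ if $u^k\notin\{0,c\}$.
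- If $j=\mathbf 4$, we include $\mathrm{join}(a,x,y)$, which is $a$ if $a\in Q$ and $a\in\{x,y\}$.
- If $j=\mathbf 3$, we include $\mathrm{join}$ and also $\mathrm{neg}(a,x)$, which is $a$ if $a\in Q$ and $x\ne a$.

This completes the definition of $\mathbf A$. No basic operation ever has a node as its value. Also $\mathrm{keep}(x;x)=0$, so every subalgebra contains $0$.

Borrowing a notion from programming semantics [3], call an operation *sequential* if each component of its value is computed by a finite decision tree of the following kind. Each question asks for one component of one argument, and the output is $0$ as soon as an answer is $0$.

**Lemma 3.1** *All basic operations other than $\mathrm{join}$ and $\mathrm{neg}$ are sequential. If $j=\mathbf 5$, all polynomials of $\mathbf A$ are sequential. If $j=\mathbf 4$, all polynomials of $\mathbf A$ preserve $\le$.*

Proof: For a data operation, ask for the controls first, and then for the components needed from the other arguments. For $\mathrm{sel}_{k,c}$, ask for $u^k$, then $a^0$, and then $x^0$ or $y^0$. The other cases are immediate.

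Constants and projections are sequential. Composites of sequential operations are sequential, since each question can be replaced by a tree. Finally, sequential operations and $\mathrm{join}$ preserve $\le$. ●

In a power $\mathbf A^I$, all of this notation is read coordinatewise. For example, $q\in\Gamma^I$ is initial if every $q(i)$ is initial. The constant tuple with value $\top$ is again written $\top$.

## 4 If $\mathcal G$ Misses a Word

**Theorem 4.1** *If $\mathcal G$ misses a word, then every $\mathbf M\in V(\mathbf B)$ has a host in $V(\mathbf A)$.*

Example: Let $\mathbf B$ be the two-element lattice, and suppose that $\mathcal G$ misses a word of length three. Take three tuples of nodes that carry the letters of this word and have the marks
$$p_1=(H,2,2),\qquad p_2=(1,H,2),\qquad p_3=(1,1,H).$$
Then $p_1\to p_2\to p_3$. We can pack two lattice elements at $p_1$, move them to $p_3$, take their join or meet, and move the result back.

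The parser may produce $\top$ at some of the coordinates. To produce it at all three it would have to parse the missing word. So the $Q$-operations can be factored out, while the lattice survives.

For the general case, let $\mathcal G$ miss $w=\sigma_1\cdots\sigma_n$. Write $\mathbf M=\mathbf C/\rho$, where $\mathbf C\le\mathbf B^J$ and $J\neq\emptyset$. Put $I=\{1,\dots,n\}\times J$.

For $1\le m\le n$, define $p_m\in\Gamma^I$ as follows. At the coordinate $(i,t)$ it has the letter $\sigma_m$, and its mark is $2$, $H$ or $1$ according as $m<i$, $m=i$ or $m>i$. These tuples are distinct, and $p_l\to p_m$ holds exactly when $m=l+1$. Only $p_1$ is initial and only $p_n$ is final. We regard $d\in C$ as the $I$-tuple $(i,t)\mapsto d(t)$.

Let $E$ be the set of $x\in A^I$ that satisfy these conditions:

(a) If $x\in\Gamma^I$, then $x$ is one of the $p_m$.

(b) If $k\ge1$ and $x^k$ is nowhere zero, then $x^k=(p_m,d)$ for some $m$ and some $d\in C$.

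(c) If every $x(i)$ is an item, then $x=(X,p_l,p_m)$ for some $l\le m$, with $X(i)\subseteq\Xi(\sigma_l\cdots\sigma_m)$ at every coordinate.

(d) $x\ne\top$.

**Lemma 4.1** *$E$ is a subuniverse of $\mathbf A^I$.*

Proof: Let $x$ be the value of a basic operation at arguments from $E$. If $x$ has a zero coordinate, it satisfies (a)–(d) vacuously. So suppose that it has none.

For $\wedge$, $\mathrm{sel}$, $\mathrm{join}$ and $\mathrm{neg}$, the tuple $x$ equals one of the arguments. For $\mathrm{get}_k$ it lies in $B^I$. For $\mathrm{leaf}$, $\mathrm{prod}$ and $\mathrm{sum}$, condition (c) follows from (a), (c) and (1). The operations $\mathrm{fork}^\pm$ cannot occur, because the path $p_1\to\dots\to p_n$ does not branch. Nor can $\mathrm{acc}$, since by (c) this would give $\xi_0\in\Xi(w)$.

For a data operation, the guard holds everywhere. By (d) the operation is not $\mathrm{put}$, and by (a) the controls are among the $p_m$. For $\mathrm{pick}^\pm$ the last two controls are then equal. So each nowhere zero entry of the payload of $x$ is a nowhere zero payload entry of an argument, or is obtained from $r$ such entries by an operation of $\mathbf B$. Hence it belongs to $C$, and (b) holds. ●

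We define an algebra $\widehat{\mathbf M}$. Its elements are $0$, the nodes $p_1,\dots,p_n$, and the pairs $(p_m,y)$ with $y\in(M\cup\{0\})^r-\{\bar0\}$. The $Q$-operations and $\mathrm{put}$ are constantly $0$. The other operations are given by the table in Section 3.2, with $\mathbf M$ in place of $\mathbf B$ and the path $p_1\to\dots\to p_n$ in place of $\Gamma$.

**Lemma 4.2** $\widehat{\mathbf M}\in V(\mathbf A)$.

Proof: Define $\varphi:E\to\widehat M$ as follows. Put $\varphi(p_m)=p_m$. Suppose that some $x^k$ with $k\ge1$ is nowhere zero. All such components of $x$ involve the same $p_m$. Put $\varphi(x)=(p_m,y)$, where the $k$-th entry of $y$ is $d/\rho$ if $x^k=(p_m,d)$, and is $0$ if $x^k$ has a zero. Send all other elements to $0$. This map is onto.

Values of $Q$-operations and of $\mathrm{put}$ are sent to $0$. For any other operation, the guard holds at all coordinates exactly when it holds for the $\varphi$-images of the controls. If it fails, both sides of the homomorphism equation are $0$.

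Suppose that it holds. An entry of $x[p_l]$ is nowhere zero exactly when the same entry of $\varphi(x)[p_l]$ is nonzero, and the latter is then the $\rho$-class of the former. The maps $m_\kappa$ and those in $\mathcal F$ respect this correspondence. So $\varphi$ is a homomorphism. ●

**Lemma 4.3** *$\widehat{\mathbf M}$ is a host of $\mathbf M$. If $\mathbf M$ is finite, each prime quotient of $\mathbf M$ and the corresponding quotient of $\widehat{\mathbf M}$ have a trace in common, with the same induced algebra.*

Proof: For $\gamma\in\mathrm{Con}\,\mathbf M$, let $\hat\gamma$ be the kernel of the natural map $\widehat{\mathbf M}\to\widehat{\mathbf M/\gamma}$. Put $\nu=\widehat{1_M}$. Its classes are $\{0\}$, the sets $\{p_m\}$, and the sets of data with a given node and a given pattern of zero entries. Identify $c\in M$ with $(p_1,(c,\dots,c))$, and call this copy $N$.

The operations $\mathrm{keep}$, $\mathrm{move}^\pm$ and $\mathrm{mix}_\kappa$ give two kinds of polynomials. The polynomial $e_{m,k}(x)$ extracts the $k$-th entry of $x[p_m]$ as an element of $N\cup\{0\}$. The polynomial $a_m(x_1,\dots,x_r)$ assembles $r$ elements of $N\cup\{0\}$ into a payload at $p_m$. The map $e=e_{1,1}$ is idempotent, and its range is $N\cup\{0\}$.

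For a basic operation $f$ of $\mathbf M$, put
$$\hat f(\bar x)=e_{n,1}\big(\mathrm{run}_{f^*}(a_n(\bar x);p_n)\big).$$
On $N\cup\{0\}$ this polynomial extends $f$, and it has $0$ as an absorbing element.

Conversely, consider any polynomial with its variables ranging over $N$. Its values lie in a single $\nu$-class. By induction on terms, each nonzero entry of their payload is given by a polynomial of $\mathbf M$. This proves condition (1) of Definition 1.1.

The polynomials $e_{m,k}$ and $a_m$ show that every congruence $\lambda\le\nu$ equals $\widehat{\lambda|_N}$. Since also $\hat\gamma|_N=\gamma$, we have (3).

For (2), let $\lambda$ contain a pair $(x,y)\notin\nu$. If one of the two is a node $p_m$, apply $z\mapsto e_{m,1}(\mathrm{keep}(u;z))$, where $u$ is a datum at $p_m$ with no zero entry. Otherwise apply a suitable $e_{m,k}$. Either way, $\lambda$ relates some $c\in N$ to $0$. Let $f$ be the first projection. For every $c'\in N$,
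$$c'=\hat f(c',c,\dots,c)\ \lambda\ \hat f(c',0,\dots,0)=0.$$
Thus $\lambda$ collapses $N$, and (3) gives $\nu\le\lambda$.

The cardinality statements in (4) are clear. Let $\mathbf M$ be finite, let $\alpha\prec\beta$ in $\mathrm{Con}\,\mathbf M$, and let $U_0$ be an $\langle\alpha,\beta\rangle$-minimal set. Using $e$ and the $\hat f$, we get a polynomial of $\widehat{\mathbf M}$ with range $U_0\cup\{0\}$ that does not collapse $\hat\beta$ into $\hat\alpha$. So $U_0\cup\{0\}$ contains an $\langle\hat\alpha,\hat\beta\rangle$-minimal set $U$, which is the range of an idempotent polynomial $e'$.

As $\{0\}$ is a $\nu$-class, the traces of $U$ lie in $N$. Hence $e'$ restricts to a polynomial of $\mathbf M$ that maps into $U_0$ and does not collapse $\beta$ into $\alpha$. By minimality $U_0\subseteq U$, so $U$ and $U_0$ have the same traces. A polynomial $P$ that preserves one of these traces agrees there with $eP$, and $eP$ preserves $N$. So the induced algebras, and hence the types, agree. ●

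Theorem 4.1 follows from the last two lemmas.

## 5 If $\mathcal G$ doesn't Miss a Word

**Theorem 5.1** *If $\mathcal G$ misses no word, then $\mathrm{typ}\{V(\mathbf A)\}\subseteq\{\mathbf 1,j\}$ and every SI in $V(\mathbf A)$ has at most $2^{\aleph_0}$ elements.*

A *basic translation* is obtained from a basic operation by fixing all arguments but one. A *translation of length $\ell$* is a composite of $\ell\ge0$ basic translations.

A *$c$-family* on an algebra is a family of subsets that separates its elements and is closed under preimages by basic translations, and in which each member has at most $c$ different such preimages.

**Lemma 5.1** *There is a number $c$ such that every finite SI in $V(\mathbf A)$ carries a $c$-family and has monolith of type $\mathbf 1$ or $j$.*

We first deduce Theorem 5.1. Every type occurring in a finite algebra is the type of the monolith of one of its SI quotients, since perspective prime quotients have equal types [1, Lemma 6.2]. This gives the first claim.

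For the second we use Taylor's partition argument [13]. Let $\mathbf S$ be an SI with more than $2^{\aleph_0}$ elements, and let $a\ne b$ be related by its monolith. For each two-element set $\{x,y\}$, choose a chain from $a$ to $b$ whose links are images of $\{x,y\}$ under translations. Colour $\{x,y\}$ by the greatest length of these translations. The Erdős–Rado theorem gives an infinite set all of whose pairs have the same colour $\ell$.

Take a finite subset $X$ of that set. The elements $a,b$, the set $X$, and the parameters of the chains for pairs from $X$ generate a finite subalgebra. Factor it by a congruence maximal among those separating $a$ from $b$. The result is a finite SI.

Choose a member $W$ of its $c$-family that separates the images of $a$ and $b$. Each chain has a link that crosses $W$. So the images of any two elements of $X$ are separated by the preimage of $W$ under a translation of length at most $\ell$. There are at most $1+c+\dots+c^\ell$ such preimages. This bounds $|X|$, a contradiction.

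The rest of this section proves Lemma 5.1. Let $\mathbf S\cong\mathbf K/\theta$ be a finite SI, where $\mathbf K\le\mathbf A^I$ and $|I|$ is as small as possible. Let $\bar\theta$ be the unique cover of $\theta$. Call the pairs in $\bar\theta-\theta$ *critical*.

**Lemma 5.2** *Let $(a,b)$ be critical.*

1. *If the value of a unary polynomial $P$ depends only on the coordinates in a set $Z\neq I$, then $P(a)\,\theta\,P(b)$.*
2. *Suppose that $d$ is a polynomial with $d(a,a)=a$ and $d(b,b)=b$, and that $d(x,y)$ depends only on the coordinates of $x$ in $Z$ and those of $y$ outside $Z$. Then $Z=\emptyset$ or $Z=I$.*

Proof: By minimality, the kernel $\psi$ of the projection onto $Z\neq I$ is not below $\theta$. So $\bar\theta\le\theta\vee\psi$. Since $P$ collapses $\psi$, we get (1). If (2) failed, (1) would give $d(a,a)\,\theta\,d(b,a)\,\theta\,d(b,b)$. ●

Say that $x\in K$ is *over* $p\in K$ if $\mathrm{keep}(x;p)=x$.

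**Lemma 5.3** *One of the following holds.*

1. *$|S|=2$ and the basic operations of $\mathbf S$ are constant.*
2. *Some critical pair lies in $(Q\cup\{0\})^I$.*
3. *$\top\notin K$, and some critical pair lies over an element $p\in K\cap\Gamma^I$.*

Proof: The polynomials $x\wedge x$ and $\mathrm{keep}(x;q)$, for $q\in K$, are idempotent and commute with each other. Let $L$ be the union of their ranges. It contains every value of a basic operation, so collapsing $L$ to a point is a congruence.

If $L$ lies in one $\theta$-class, the basic operations of $\mathbf S$ are constant. Every partition of $S$ is then a congruence, and (1) holds.

Otherwise $\bar\theta$ is below the join of $\theta$ with the collapse of $L$, so there is a critical pair $(a,b)$ in $L$. Say that $e_1(a)=a$ and $e_2(b)=b$, with $e_1,e_2$ among the polynomials above. One of $(a,e_1b)$ and $(e_2a,b)$ is critical, for otherwise
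$$b\ \theta\ e_2a\ \theta\ e_2e_1b=e_1b\ \theta\ a.$$
So either (2) holds, or some critical pair lies over an element $p$. In the latter case $p\in\Gamma^I$ by Lemma 5.2(1).

If also $\top\in K$, then each $x$ over $p$ equals $\mathrm{put}(\mathrm{get}_1(x,p),\dots,\mathrm{get}_r(x,p);\top,p)$. Some $\mathrm{get}_k(\cdot,p)$ therefore keeps the pair critical, and (2) holds. ●

In case (1) the type is $\mathbf 1$. In that case, and whenever $|I|=1$, all the subsets of $S$ form a $2^{|A|}$-family. The next lemma thus settles case (2).

**Lemma 5.4** *In case (2), $|I|=1$ and the monolith has type $j$.*

Proof: If $(a,b)$ is a critical pair in $(Q\cup\{0\})^I$, then $(a,a\wedge b)$ or $(b,a\wedge b)$ is critical. So we may assume that $b=a\wedge b$. By Lemma 5.2(1), applied to $x\wedge a$, the tuple $a$ is nowhere zero.

Let $U=\{x\wedge a:x\in K\}$. Each $h\in U-\{a\}$ has a zero coordinate, so $h=a\wedge h\ \theta\ b\wedge h$ by the same lemma. If $h\,\theta\,a$, we would get $a\ \theta\ b\wedge h\ \theta\ b\wedge a=b$. Hence $a$ is $\theta$-related to no other element of $U$. It follows that

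$(*)$ every congruence $\psi\not\le\theta$ relates $a$ to some element of $U-\{a\}$.

Indeed, join $a$ to $b$ by a chain of $\theta$-steps and $\psi$-steps, and meet the chain with $a$. The first step that leaves $a$ is a $\psi$-step.

Suppose that $j\in\{\mathbf 3,\mathbf 4\}$ and $|I|\ge2$. For each $i$, apply $(*)$ to the kernel of the projection onto $I-\{i\}$. This gives $h_i\in U$ that vanishes exactly at $i$. Fix $i$, and let $g$ be the meet of the $h_k$ with $k\ne i$. Then $d(x,y)=\mathrm{join}(a,x\wedge g,y\wedge h_i)$ contradicts Lemma 5.2(2), with $Z=\{i\}$.

Suppose that $j=\mathbf 5$. If $u\in K$ and $u^k$ is nowhere zero, then $u^k$ is constant. This follows by applying Lemma 5.2(2) to $\mathrm{sel}_{k,c}(u,a,x,y)$ for each $c$. Define $\varphi(u)\in A$ by letting its $k$-th component be this constant if $u^k$ is nowhere zero, and $0$ otherwise.

We claim that $\varphi$ is a homomorphism. Run the decision tree for one component of a basic operation at all coordinates of the arguments, and also on their $\varphi$-images. As long as the requested components are nowhere zero, all runs receive the same answers. If a requested component has a zero, then the run at that coordinate and the run on the $\varphi$-images both output $0$. This proves the claim.

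Now $\varphi(a)\ne0$, while $\varphi$ vanishes on $U-\{a\}$. By $(*)$, $\ker\varphi\le\theta$. So $\mathbf S$ is a quotient of a subalgebra of $\mathbf A$, and again $|I|=1$.

In all cases we now have $U=\{0,a\}$ and $b=0$. The image of $U$ in $\mathbf S$ is therefore a minimal set and a trace of the monolith. Its induced operations are the restrictions of the polynomials $P\wedge a$, and they include the meet.

For $j=\mathbf 3$ they also include join and complement. For $j=\mathbf 4$ they include join, and all of them preserve order by Lemma 3.1. For $j=\mathbf 5$ they do not include join, because a nonconstant sequential operation with values in $U$ vanishes whenever the first argument it asks about is $0$. So the type is $j$. ●

We turn to case (3), with a critical pair $(a,b)$ over $p$. The set $K\cap\Gamma^I$ is a directed graph under $\to$. Call the vertices in the connected component of $p$ *live*. For live $q,q'$, the operations $\mathrm{keep}$ and $\mathrm{move}^\pm$ give a polynomial
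$$T_{q,q'}(x)=(q',x[q]).$$

**Lemma 5.5** *Each live vertex has at most one successor and at most one predecessor. There cannot be both an initial live vertex and a final live vertex.*

Proof: Let $q$ be live, with $q\to q'$ and $q\to q''$. Put $Z=\{i:q'(i)=q''(i)\}$. Lemma 5.2(2) applies to
$$d(x,y)=T_{q,p}\big(\mathrm{pick}^+(T_{p,q}(x),T_{p,q}(y);q,q',q'')\big),$$
so $Z$ is $\emptyset$ or $I$. If $Z=\emptyset$, then $\mathrm{fork}^+(q,q',q'')=\top$, which is excluded. Thus $q'=q''$. Predecessors are handled in the same way.

The live vertices therefore form a directed path or cycle. Every vertex reached from a final vertex in one or more steps has all its marks equal to $1$, and so is not initial. Hence, if both kinds of vertex were present, there would be a directed walk $q_1\to\dots\to q_n$, with $n\ge1$, from an initial vertex to a final one.

Follow recursion (1), using $\mathrm{leaf}$, $\mathrm{prod}$ and $\mathrm{sum}$. This produces the element of $K$ whose $i$-th coordinate is $(\Xi(w_i),q_1(i),q_n(i))$, where $w_i$ is the word spelled by $q_1(i),\dots,q_n(i)$. As $\mathcal G$ misses no word, $\mathrm{acc}$ sends this element to $\top$. This is a contradiction. ●

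We define a finite set $\mathcal M$ of maps on $\Pi$, all fixing $\bar0$, and a member $\varepsilon\in\mathcal M$.

- If some live vertex is initial, let $\mathcal M=\{\delta_1,\dots,\delta_r\}$ and $\varepsilon=\delta_1$.
- Otherwise, let $\mathcal M$ be the monoid generated by $\mathcal F$, and let $\varepsilon$ be the identity.

In the first case, each $m_\kappa$ acts as a polynomial on the payloads over $p$, by transport to the initial vertex and back. Since $y=m_{\mathrm{id}}(\delta_1y,\dots,\delta_ry)$, some $\delta_k$ keeps $(a,b)$ critical, and we replace the pair by its image. In both cases,
$$e(x)=(p,\varepsilon(x[p]))$$
is now a polynomial that fixes $a$ and $b$.

Write $x|_Z$ for the tuple that agrees with $x$ on $Z$ and is $0$ elsewhere. Call a set $Z\neq I$ *small* if some polynomial sends each $x$ over $p$ to $x|_Z$. The empty set is small. An element is *faint* if it is $\theta$-related to an element over $p$ that vanishes outside a small set.

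**Lemma 5.6** *At most one of $a,b$ is faint.*

Proof: For small $Z$, the map $x\mapsto x|_Z$ preserves $\theta$ on the elements over $p$. Also $a|_Z\,\theta\,b|_Z$ by Lemma 5.2(1). If both $a$ and $b$ were faint, there would be small sets $Z,Z'$ with $a\,\theta\,a|_Z\,\theta\,b|_Z$ and $b\,\theta\,b|_{Z'}\,\theta\,a|_{Z'}$. Then
$$a\ \theta\ b|_Z\ \theta\ b|_{Z\cap Z'}\ \theta\ a|_{Z'}\ \theta\ b.\qquad\bullet$$

By symmetry, assume that $a$ is not faint. For live $q$ and $g\in\mathcal M$, put
$$W(q,g)=\{x\in K:(p,g(x[q]))\in a/\theta\}.$$
Given a data operation, say that a tuple of controls from $K$ *fits* $q$ if the guard holds at every coordinate and the target is $q$.

**Lemma 5.7** *Let $q$ be live and $g\in\mathcal M$.*

1. *No value of a $Q$-operation lies in $W(q,g)$. Nor does any value of a data operation whose controls do not fit $q$. The controls of $\mathrm{put}$ never fit $q$.*
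2. *For each data operation $O$, at most one tuple $\bar c$ of controls fits $q$, and it consists of $q$ and neighbours of $q$. For this tuple there are an index $s$, a vertex $q'$ equal or adjacent to $q$, and $g'\in\mathcal M$, such that*
$$O(\bar x;\bar c)\in W(q,g)\iff x_s\in W(q',g').$$

Proof: (1) The value of a $Q$-operation has payload $\bar0$ at $q$, and $0$ is faint. The controls of $\mathrm{put}$ cannot fit because $\top\notin K$.

Now fix a data operation and controls that do not fit $q$. Let $Z\neq I$ be the set of coordinates at which the guard holds and the target agrees with $q$. The payload at $q$ of any value vanishes outside $Z$, and so does its image under $g$. Since $a$ is not faint, it suffices to show that $Z$ is small.

Using $T_{p,q}$ and $T_{q,p}$, we need only produce $x|_Z$ for $x$ over $q$. Apply the appropriate polynomial below, with the given controls, and then apply $\mathrm{keep}(\cdot\,;q)$:
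$$\mathrm{keep}(x;c),\qquad \mathrm{move}^\pm(\mathrm{move}^\mp(x;c',c);c,c'),\qquad \mathrm{pick}^\pm(x,x;c,c',c''),$$
$$\mathrm{mix}_{\mathrm{id}}(x,\dots,x;c),\qquad \mathrm{run}_{\mathrm{id}}(x;c),\qquad \mathrm{put}(\mathrm{get}_1(x,c),\dots,\mathrm{get}_r(x,c);t,c).$$
In each case the result is $x|_Z$.

(2) Uniqueness follows from Lemma 5.5. With fitting controls, $\mathrm{keep}$, $\mathrm{move}^\pm$ and $\mathrm{pick}^\pm$ copy the payload that their first argument has at $q$ or at a neighbour of $q$. For these take $g'=g$.

If the controls of $\mathrm{mix}_\kappa$ fit, then $q$ is initial. So $g$ is some $\delta_k$, and
$$\delta_k(m_\kappa(y_1,\dots,y_r))=\delta_{\kappa(k)}(y_k).$$
If the controls of $\mathrm{run}_h$ fit, then $q$ is final. By Lemma 5.5 no live vertex is initial, so $g'=gh$ belongs to $\mathcal M$. ●

**Lemma 5.8** *In case (3), $\mathbf S$ carries a $(5+3|\mathcal M|)$-family and has monolith of type $\mathbf 1$.*

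Proof: The set $W(p,\varepsilon)=e^{-1}(a/\theta)$ is a union of $\theta$-classes, and it contains $a$ but not $b$. Let $\mathcal W$ be the family of its preimages under all translations. The relation of belonging to the same members of $\mathcal W$ is a congruence that contains $\theta$ and omits $(a,b)$. It therefore equals $\theta$. So $\mathcal W$ induces a separating family on $S$.

By Lemma 5.7, the preimage of $W(q,g)$ under a basic translation is one of
$$\emptyset,\qquad K,\qquad \{q'\},\qquad W(q',g'),$$
where $q'$ is equal or adjacent to $q$ and $g'\in\mathcal M$. A singleton arises when the variable occupies a control position. The preimage of a singleton $\{q'\}$ is empty, since basic operations do not produce nodes. Thus all members of $\mathcal W$ have these forms, and each has at most $5+3|\mathcal M|$ preimages.

For the type, let $P(x,y)$ be a polynomial of $\mathbf K$, and let $x,y$ range over the elements over $p$. We claim that, for all live $q$ and all $g\in\mathcal M$, the truth of $P(x,y)\in W(q,g)$ depends on at most one of the two variables.

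We use induction on a term for $P$. The claim is clear for variables and constants. If the outermost operation is a $Q$-operation or $\mathrm{put}$, the statement is always false. Consider any other outermost operation. A subterm that is not a constant never takes a value in $\Gamma^I$. So either the controls never fit $q$, and the statement is always false, or they are constants that fit $q$. In the latter case Lemma 5.7(2) reduces the claim to a subterm.

The polynomial $\mathrm{keep}(x;p)$ does not collapse $\bar\theta$ into $\theta$. So the monolith has a trace $T$ whose elements are represented over $p$. Some member of $\mathcal W$ separates two elements of $T$, and it must have the form $W(q,g)$.

If the type were not $\mathbf 1$, then $T$ would carry a binary polynomial $P$ with a two-sided neutral element. This is addition in type $\mathbf 2$, and a semilattice operation in types $\mathbf 3,\mathbf 4,\mathbf 5$. The truth of $P(x,y)\in W(q,g)$ would then depend on both variables, contrary to the claim. ●

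Since $|\mathcal M|\le|\Pi|^{|\Pi|}$, this proves Lemma 5.1. Theorem 5.1 follows, and with it Theorem 1.1.

## 6 What is not Computable

We use the non-indexed product $\mathbf B\otimes\mathbf B'$ of two finite algebras. Its universe is $B\times B'$. Each basic operation of either factor acts as itself on that factor and as the first projection on the other, with constants treated as unary operations. There is also the operation $(x,x')\cdot(y,y')=(x,y')$.

The members of $V(\mathbf B\otimes\mathbf B')$ are, up to isomorphism, the algebras $\mathbf M\otimes\mathbf M'$ with $\mathbf M\in V(\mathbf B)$ and $\mathbf M'\in V(\mathbf B')$, and their congruences are product congruences; see [14]. So, up to polynomial equivalence,
$$\mathcal S_\tau(\mathbf B\otimes\mathbf B')=\mathcal S_\tau(\mathbf B)\cup\mathcal S_\tau(\mathbf B').$$

Proof of Theorem 1.2: Assume (2), and choose $j\in\{\mathbf 3,\mathbf 4,\mathbf 5\}-\tau$. Fix a $\tau$-local property that holds for $\mathbf B_1$ and fails for $\mathbf B_2$. Given a grammar $\mathcal G$, compute
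$$\mathbf A=\mathbf A_j(\mathbf B_1\otimes\mathbf B_2,\mathcal G),\qquad \mathbf A^{(1)}=\mathbf B_1\otimes\mathbf A,\qquad \mathbf A^{(2)}=\mathbf B_2\otimes\mathbf A.$$

If $\mathcal G$ misses no word, then $\mathcal S_\tau(\mathbf A)$ is empty. Hence $\mathbf A^{(i)}\sim_\tau\mathbf B_i$ for $i=1,2$, and the property holds for exactly one of $\mathbf A^{(1)},\mathbf A^{(2)}$.

If $\mathcal G$ misses a word, then every member of $\mathcal S_\tau(\mathbf B_1)\cup\mathcal S_\tau(\mathbf B_2)$ has a host in $\mathcal S_\tau(\mathbf A)$. Hence $\mathbf A^{(1)}\sim_\tau\mathbf A^{(2)}$, and the property holds for both or for neither. An algorithm for the property would thus decide whether $\mathcal G$ misses a word. This proves (1).

Conversely, suppose that $\mathbf 1\in\tau$. Then "$V(\mathbf A)$ omits type $\mathbf 1$" is nontrivial and $\tau$-local. It is decidable, being equivalent to the existence of a six-variable term satisfying two fixed identities [12].

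Suppose instead that $\{\mathbf 3,\mathbf 4,\mathbf 5\}\subseteq\tau$. Then "$V(\mathbf A)$ omits types $\mathbf 3,\mathbf 4,\mathbf 5$" is nontrivial and $\tau$-local. It is decidable, being equivalent to the solvability of $\mathbf A$ [1, Chapter 7]. ●

Theorem 1.1 also gives at once an analogue of the Adian–Rabin theorem [11].

**Corollary 6.1** *Let $j\in\{\mathbf 3,\mathbf 4,\mathbf 5\}$. Suppose that a property holds for every residually small, finitely generated variety whose types lie in $\{\mathbf 1,j\}$. Suppose also that, for some finite algebra $\mathbf B$, it fails for every finitely generated variety containing hosts of all members of $V(\mathbf B)$. Then it is undecidable whether $V(\mathbf A)$ has the property.*

We have not found the following instances in the literature.

**Corollary 6.2** *Each of these questions about a finite algebra $\mathbf A$ is undecidable.*

1. *For a fixed finite algebra $\mathbf M$ having a type other than $\mathbf 1$: does $V(\mathbf A)$ contain a host of $\mathbf M$?*
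2. *For a fixed type-labelled interval in the congruence lattice of a finite algebra, having a label other than $\mathbf 1$: does this labelled interval occur in a finite member of $V(\mathbf A)$?*
3. *For a fixed finite field $F$: does $V(\mathbf A)$ have a type $\mathbf 2$ trace whose field is $F$?*
4. *For fixed $i\ne\mathbf 1$: does $V(\mathbf A)$ have arbitrarily large finite SIs with monolith of type $i$?*
5. *Is there a cardinal bound on the SIs in $V(\mathbf A)$ with nonabelian monolith?*

Proof: For (1) and (2), apply Theorem 1.1 with $\mathbf B$ the algebra in question and $j$ different from the given type. For (3), let $\mathbf B$ be the one-dimensional vector space over $F$, and use Lemma 4.3.

The property in (4) is $\{i\}$-local. It fails for the trivial algebra. It holds for $\mathbf A_j(\mathbf B,\mathcal G)$ when $\mathbf B$ is simple of type $i$ and $\mathcal G$ misses infinitely many words, because the hosts built in Section 4 grow with the length of the word.

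For (5), let $\mathbf B$ be the two-element group with an absorbing zero and a flat semilattice operation adjoined. Collapsing the tuples that contain a zero in the powers of $\mathbf B$ gives arbitrarily large nonabelian simple algebras. Their hosts have nonabelian monoliths, so Corollary 6.1 applies. ●

These theorems do not cover equational properties such as having a finite basis. We also leave open whether "larger than the continuum" can be replaced by "infinite" in the definition of $\mathcal S_\tau$.
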